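# Asymptotically Optimal Link Scheduling with Power Control in the SINR Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper gives an algorithm for the joint choice of time slots and transmit powers in a wireless network with arbitrary node positions in $\mathbb R^d$, path loss exponent $\alpha>d$ and SINR threshold $\beta>1$. For each fixed $\varepsilon>0$, it runs in expected polynomial time and uses at most $(1+\varepsilon)\mathrm{OPT}+O(1)$ slots, each feasible at threshold $\beta/(1+\varepsilon)$. The additive term depends neither on the number of links nor on their lengths, and the bound holds even against schedules that use time sharing. Without relaxing the threshold, we obtain $(2+\varepsilon)\mathrm{OPT}+O(1)$ slots for every $\beta$, and $(1+\varepsilon)\mathrm{OPT}+O(1)$ slots for all but an $\varepsilon$ fraction of the thresholds. Earlier guarantees were $O(\log n)\,\mathrm{OPT}$ and $O(\log^*\Delta)\,\mathrm{OPT}$, for $n$ links with length ratio $\Delta$.

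## I. Introduction

This work deals with minimum-length scheduling in the physical, or SINR, interference model [1]. A set of links must be divided into as few time slots as possible, with powers chosen so that every receiver can decode in its slot. The worst-case study of this model began with [2], and several versions of the scheduling problem are NP-hard [3], [4]. Its approximability has often been singled out as a central open question of the area (see [7] and the references therein).

The available guarantees all deteriorate with the size of the network. Treating links of similar length together loses a factor $O(\log\Delta)$, where $\Delta$ is the ratio between the longest and the shortest link [3], [5]. Kesselheim [6] approximates the largest single slot within a constant factor, which gives $O(\log n)$ for a whole schedule. The closest work to ours is that of Halldórsson and Tonoyan [7], extended in [8]. They reach $O(\log^*\Delta)$ in doubling metrics by replacing the SINR constraints with a conflict graph, and they show that such graphs cannot do better. All these methods use conditions that capture feasibility only up to constants depending on $\alpha$, $\beta$ and the dimension. They therefore give no way of approaching the optimal length itself.

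Here we show that the optimal length can be approached. We cut a slot into groups of bounded size, each confined to one region and one range of lengths. Up to a small error, the only interaction between groups is that short links amplify the interference at a nearby endpoint of a long link. Once this amplification is capped for each link, the groups decouple and time sharing can be optimized by linear programming. We then round the solution with a loss that does not accumulate over regions or scales. Our contributions are the following.

1. We give an asymptotic approximation scheme for scheduling with power control, at the price of an arbitrarily small loss of SINR (Theorem 1).
2. At the exact threshold, we obtain the asymptotic ratio $2+\varepsilon$, whatever the values of $d$, $\alpha>d$ and $\beta>1$ (Theorem 2).
3. For every network, the asymptotic ratio $1+\varepsilon$ holds with no loss of SINR at most values of the threshold (Theorem 3).

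Several ingredients come from elsewhere. The grids follow the shifting technique of [9]–[11], and the use of finitely many types follows the approximation scheme for bin packing [12]. Caps on produced interference are used in [13] to decouple the cells of an OFDMA network. Our rounding relies on the partial resampling theorem of Harris and Srinivasan [14]. The estimate in Appendix B uses a bootstrap of the kind found in proofs of Wiener-type lemmas for matrices [15].

Sections II and III state the model and the problem. Section IV describes the algorithm, and Section V analyzes it. Three technical lemmas are proved in the appendices.

## II. System Model

Link $j\in\{1,\dots,n\}$ has a sender $s_j\in\mathbb R^d$, a receiver $r_j\in\mathbb R^d$ and a length $l_j=|s_j-r_j|>0$. We call $s_j$ and $r_j$ its *endpoints*. The channel gain is $k(x,y)=|x-y|^{-\alpha}$ with $\alpha>d$, and the noise power is $N_0\ge0$. A set $S$ of links is *$\beta$-feasible* if there are powers $P_j>0$ such that

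$$P_j\,l_j^{-\alpha}\ge\beta\Big(N_0+\sum_{i\in S\setminus\{j\}}P_i\,k(s_i,r_j)\Big)\qquad(j\in S).\tag{1}$$

Powers are not bounded, and $\beta>1$ throughout.

Given positive weights $w=(w_j)_{j\in S}$, let $\rho(w)$ be the spectral radius of the matrix $A_{ji}=w_jk(s_i,r_j)$, diagonal included. Put $\gamma=\beta/(1+\beta)$. Then (1) reads $P_j\ge\gamma l_j^\alpha\big(N_0+\sum_{i\in S}P_ik(s_i,r_j)\big)$, and the classical Perron–Frobenius criterion [16] gives

$$\rho(\gamma l^\alpha)<1\ \Longrightarrow\ S\text{ is }\beta\text{-feasible}\ \Longrightarrow\ \rho(\gamma l^\alpha)\le1.\tag{2}$$

In the first case, suitable powers are found by solving a linear system.

A set is *$c$-separated* if the endpoints of any two distinct links $i,j$ are at distance at least $c\min(l_i,l_j)$. Every $\beta$-feasible set is $c$-separated with $c=\min(1,\beta^{1/\alpha}-1)$. Indeed, if $a$ is the least distance between an endpoint of $i$ and one of $j$, then (1) and the triangle inequality give

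$$\beta^{2/\alpha}l_il_j\le|s_i-r_j|\,|s_j-r_i|\le(a+l_i)(a+l_j).$$

A *walk* is a sequence $\omega=(j_1,\dots,j_m)$ of $m\ge1$ links, with repetitions allowed. Its weight is

$$|\omega|=w_{j_1}k(s_{j_1},r_{j_2})\,w_{j_2}\cdots k(s_{j_{m-1}},r_{j_m})\,w_{j_m}.$$

Since a diagonal entry of $A^m$ is at most $\rho(w)^m$, the walks with $m$ links that start at a given link $i$ satisfy

$$\sum_{\omega}|\omega|\,k(s_{j_m},r_i)\le\rho(w)^m.\tag{3}$$

For an outside sender $x$ and an outside receiver $y$, we define, summing over all walks,

$$K_w(x,y)=\sum_\omega k(x,r_{j_1})|\omega|k(s_{j_m},y),\qquad R_w(x)=\sum_\omega k(x,r_{j_1})|\omega|,\qquad R_w(y)=\sum_\omega|\omega|k(s_{j_m},y).$$

We call $R_w$ the *response*. For instance, $R_w(x)$ is the total power that the links must emit to overcome a unit source at $x$. Exchanging all senders and receivers reverses the walks and preserves $\rho$. Statements proved for senders therefore also hold for receivers.

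## III. Joint Scheduling and Power Control Problem

**Problem 1.** *Partition the $n$ links into the least number $\mathrm{OPT}(\beta)$ of $\beta$-feasible sets.*

With time sharing, each feasible set may be used for any nonnegative duration, and each link must be served for a total duration of at least one. We denote the least total duration by $\mathrm{OPT}^*(\beta)$. Clearly $\mathrm{OPT}^*(\beta)\le\mathrm{OPT}(\beta)$.

We regard $d$, $\alpha$, $\beta$ and the accuracy $\varepsilon$ as constants, and computations on real numbers as exact. "Polynomial" means polynomial in $n$ and $\log\Delta$.

## IV. Proposed Scheduling Algorithm

Fix $\varepsilon\in(0,1/10]$ and set $\mu=\varepsilon/(8d)$. Take $\delta\in(0,1/2]$ so small that

$$\gamma_1=\gamma(1+\delta)^{-11},\qquad\gamma_2=\gamma(1+\delta)^{-16}$$

satisfy $\gamma_2\ge\beta/(1+\varepsilon+\beta)$. The last number is the value of $\gamma$ at threshold $\beta/(1+\varepsilon)$, and it exceeds $1/4$.

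Next choose a sufficiently large power of two $Q$. After it, choose a sufficiently large integer $H$ and a sufficiently large odd integer $J$. Put

$$\Lambda=2^H,\qquad M=HJ,\qquad\kappa=\alpha-d,\qquad\eta=Q^{-\kappa}.$$

The letter $C$ denotes constants that depend only on $d,\alpha,\beta,\varepsilon$. In particular, $C\eta$ can be made as small as we wish. The letter $C'$ denotes constants that may also depend on $Q,H,J$.

### A. Blocks and Types

Let $k_0$ be the least integer with $2^{k_0}\ge\Lambda^2\max_jl_j$. A *shift* is one of the $M$ pairs $(h,h')$ with $0\le h<H$ and $0\le h'<J$. Its *blocks* are the half-open cubes of the grids that have a vertex at $(h'/J)2^{k_0}(1,\dots,1)$ and side $2^i$, where $i\le k_0$ and $i\equiv h \pmod H$. A block $B$ of side $L(B)$ is divided into $\Lambda^d$ *children*. For any cube $B$ we write

$$\varphi_B(u)=\big(L(B)/\mathrm{dist}(u,B)\big)^\alpha .$$

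Link $j$ is *eligible* for a shift if some block $B$ contains both endpoints, at distance at least $\mu L(B)$ from its boundary, and

$$QL(B)/\Lambda\le l_j\le L(B)/Q.$$

This block is unique and is called the *home* of $j$. The at most $Mn$ homes, over all links and shifts, are called *cells*. A block $B$ *covers* a cube $b$ if $B\cap b\neq\emptyset$ and $L(b)\le L(B)<\Lambda L(b)$. The grids have two properties.

- **(G1)** Each link is eligible for at least $(1-\varepsilon)M$ shifts.
- **(G2)** Each cell is covered by at most $(1+\varepsilon)M$ blocks, counting all shifts.

To see this, take a uniformly random shift. Since $J$ is odd, the offset of a grid of side $L$ is uniform among the multiples of $L/J$. A link thus fails to be eligible with probability at most $2H^{-1}\log_2Q+d(2\mu+1/Q+1/J)\le\varepsilon$. The blocks covering a cell $b$ have side $2^iL(b)$, with $i$ uniform in $\{0,\dots,H-1\}$. There are at most $2^d$ of them, and more than one with probability at most $d(2/H+1/J)\le2^{-d}\varepsilon$.

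The *proxy* of an eligible link joins the centres of the two children of its home that contain its endpoints. A *type* $\tau$ of a block is a possibly empty set of proxies $e$ in that block, each with a *gain* $g_e\in\{1,1+\delta,(1+\delta)^2,\dots\}$. We give $e$ the weight $\gamma_1g_el_e^\alpha$ and write $R_\tau$ for the corresponding response.

A type is *valid* if it is $c/2$-separated and its spectral radius is at most one. The diagonal of the matrix then forces $g_e\le4$, so a block has at most $C'$ valid types.

The *patch* of an endpoint consists of the child that contains it and the $3^d-1$ neighbouring children. It is determined by the proxy. For large $Q$, the patches of a $c/2$-separated type are disjoint and lie in its block.

### B. Plans and Optimal Time Sharing

Fix a shift, and consider a set of eligible links with distinct proxies and with gains. This set gives each block $B$ a type $\tau(B)$.

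We assign controllers to blocks from the top down. Each endpoint *controls* the blocks of its patch. Every other block inherits the controller of its parent, if there is one. The *territory* of an endpoint $u$ consists of the home of its link and all blocks that $u$ controls. A *port* of $u$ is a block controlled by $u$ whose type is nonempty. The territory of a link is the union of those of its two endpoints.

The set is called a *plan* if it meets the following constraints.

- **C1:** All types are valid.
- **C2:** If $B$ is a port of $u$, both endpoints of each $e\in\tau(B)$ are at distance at least $cl_e/2$ from $u$.
- **C3:** For each link $j$ in the set,
$$\sum_{u\in\{s_j,r_j\}}\ \sum_{B\text{ port of }u}\big\lceil\log\big(1+R_{\tau(B)}(u)\big)\big\rceil_{\delta/n}\le\log g_j,$$
where $\lceil\cdot\rceil_{\delta/n}$ rounds up to a multiple of $\delta/n$.

Thus $g_j$ caps the amplification that shorter links may cause around link $j$.

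Passing from a link to its proxy moves each endpoint by at most $\sqrt d/Q$ times the least length allowed in the block. For large $Q$ we therefore have the following.

- **(P)** Links whose proxies are distinct members of a $c/2$-separated type are $c/4$-separated. Replacing them by their proxies changes each $l_j^\alpha$ and each $k(s_i,r_j)$ by a factor of at most $1+\delta$. The same holds for channel gains to or from a point $u$ that satisfies C2.

**Problem 2.** *Minimize $T$ over durations $\lambda_\pi\ge0$ of plans $\pi$, such that the plans of each shift have total duration $T/M$ and the plans containing each link have total duration at least one.*

If the optimal value is below the constant $T_0$ of Lemma 1, we raise it to $T_0$ by adding empty plans.

### C. Selection of One Plan per Link

Each link $j$ will keep its own plan $\pi_j\ni j$, from which it takes its home, proxy, gain and territory. As a reference distribution, let the $\pi_j$ be independent, with probabilities proportional to $\lambda_\pi$. Then $\Pr(\pi_j=\pi)\le\lambda_\pi$.

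Link $j$ *denies* a cell $b$ if a block of empty type in its territory covers $b$. Let $p_{j,b}$ be the probability of this event. The denial is *firm* if $p_{j,b}\ge1-\varepsilon$. Link $j$ holds the following set $X_j$ of *counters*:

- its *seat* $(B,\tau(B),e)$, where $B$ is its home and $e$ its proxy;
- the pair $(B,\tau(B))$, for each port $B$ of its endpoints;
- each cell $b$ that it denies, unless the denial is firm.

The *price* $\psi_{j,z}$ of a counter $z$ is $1$ for a seat. For a port at a cell $b$, or a denial of $b$, it is

$$\psi_{j,b}=\min\{1,\max(\varphi_b(s_j),\varphi_b(r_j))\}.$$

Let $\nu_z=\sum_j\Pr(z\in X_j)$ and $\xi=(2^{d+1}\sqrt d\,\Lambda)^{-\alpha}$. Let $\theta=\varepsilon/(1+2^dMn_0)$, where $n_0$ is a constant bound on the number of valid types of a block.

**Lemma 1.** *There is a constant $T_0$ such that, for $T\ge T_0$, one can find in expected polynomial time plans $\pi_j$ and sets of* waived *counters in $X_j$ with the following properties.*

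1. *Each counter $z$ is held and not waived by at most $\nu_z+\theta T$ links.*
2. *The counters waived by each link have total price less than $\xi$.*

The proof is in Appendix A. Note that a seat is never waived.

We now *prune* the territories. For a waived port, we remove that block. For a waived denial of $b$, we remove the blocks of empty type that cover $b$. All descendants of a removed block are removed too.

If $j$ waives a counter at $b$, its endpoints are at distance at least $2^{d+1}\sqrt d\,\Lambda L(b)$ from $b$. Each of the at most $2^d$ blocks removed for this counter thus has $\varphi_B(u)\le(2\Lambda)^\alpha\psi_{j,b}$. Summing over the removed blocks, descendants excluded, we obtain for each endpoint $u$

$$\sum_B\varphi_B(u)\le1.\tag{4}$$

### D. Slot Assignment

For each pair $(B,\tau)$, consider the links whose seat has the form $(B,\tau,e)$. We divide them into as few *groups* as possible, with at most one link per proxy in each group. The number of groups is the largest number of links that hold one of these seats.

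The cells are processed in order of nonincreasing side. At a cell $B$, each group of type $\tau$ is *seated* in a different surviving port $(B,\tau)$, as long as such ports remain. It takes the slot of the link that owns the port, which has already been scheduled. Each remaining group takes the smallest slot not used by any scheduled link whose pruned territory contains a block covering $B$.

### E. Summary

**Algorithm 1.**

1. Solve Problem 2.
2. Select the plans $\pi_j$ by Lemma 1 and prune the territories.
3. Form the groups and assign them to slots.
4. Compute the powers in each slot.

### F. Complexity Analysis

Separation for the dual of Problem 2 amounts to finding, for a given shift and given link values, a plan of largest total value. This can be done by dynamic programming. A state consists of a block, its controller (if any), and the number of units $\delta/n$ that the block and its descendants may charge to this controller in C3. There are $O(n)$ possible numbers of units. Only homes and their ancestors matter, and there are $O(n(1+\log\Delta))$ of them.

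At a block, we enumerate its at most $\Lambda^{2d}$ links and their gains, check C1 and C2, and charge the controller. We then enumerate the ways to divide the remaining allowance among the children outside the patches, and to divide $\log g_j$ among the blocks in the patches of each chosen link $j$. This gives $n^{O(1)}$ choices.

The ellipsoid method [17] therefore solves Problem 2 in polynomial time, with polynomial support. Step 2 takes expected polynomial time by Lemma 1, and Steps 3 and 4 are polynomial.

## V. Asymptotic Optimality of Algorithm 1

We first estimate the effect of a single block on the channel between two outside nodes. We then combine these estimates over a whole slot, which shows that feasible sets give rise to plans. Finally, we bound the number of slots produced by the algorithm and prove that they are feasible.

### A. Step 1: Effect of a Single Block

**Lemma 2.** *Let $D\ge1$ be a constant. Let a cube $B$ contain a $c/4$-separated set of links of length at most $L(B)/Q$, with weights such that $\rho((1+\delta)w)\le1$. Then $R_w(u)\le C\eta\,\varphi_B(u)$ for every outside endpoint $u$.*

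*Moreover, let $x$ be a sender and $y\ne x$ a receiver with $\varphi_B(y)\le D$. If $\varphi_B(x)\le D$ or $R_{(1+\delta)w}(x)\le D$, then*

$$\left|\frac{K_w(x,y)}{k(x,y)}-R_w(x)\right|\le\delta R_w(x)+C\eta\,\varphi_B(y).$$

*The same holds with the roles of $x$ and $y$ exchanged. Here $C$ may depend on $D$.*

The proof is in Appendix B. It is essential that $C$ does not depend on the range of lengths inside the block. The next lemma, proved in Appendix C, lets us add up the error terms.

**Lemma 3.** *There is a constant $D\ge2^{\alpha+2}$, independent of $Q,H,J$, with the following property. Consider a set of eligible links with $c/2$-separated types that satisfies C2. Let $u$ be one of its senders, and assume that*

$$\sum_{B\text{ port of }u}\ \sum_{e\in\tau(B)}l_e^\alpha\,k(u,r_e)\le2^{\alpha+4}.\tag{5}$$

*The territory of $u$ may be pruned, subject to (4). Let $\mathcal B$ be a family of cubes whose sides are powers of two, no larger than the side of the home of $u$. Assume that cubes of equal side are disjoint, and that no cube is covered by a block of the territory. Then $\sum_{b\in\mathcal B}\varphi_b(u)\le D$. The same holds for receivers.*

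Every plan satisfies (5). Indeed, C3 gives $\sum_BR_{\tau(B)}(u)\le g_j-1\le3$. Keeping only walks with one link, the sum in (5) is at most $3/\gamma_1\le12$.

### B. Step 2: From Single Blocks to a Whole Slot

The following notation will be used twice. Let $o_1,\dots,o_N$ be groups of weighted links, with homes $B_1,\dots,B_N$ of nonincreasing side. Put $G_a(x,y)=k(x,y)+K_w(x,y)$, where the walks use only $o_{a+1},\dots,o_N$. Splitting a walk at its visits to $o_a$ gives

$$G_{a-1}(x,y)-G_a(x,y)=\sum_{m\ge1}\ \sum_{j_1,\dots,j_m\in o_a}G_a(x,r_{j_1})\,w_{j_1}G_a(s_{j_1},r_{j_2})\cdots w_{j_m}G_a(s_{j_m},y).\tag{6}$$

We also use the Schur complement criterion for nonnegative matrices. If $o_{a+1}\cup\dots\cup o_N$ has spectral radius below one, then so does $o_a\cup\dots\cup o_N$ if and only if the matrix

$$\big(w_jG_a(s_i,r_j)\big)_{i,j\in o_a}\tag{7}$$

has spectral radius below one.

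Suppose that each group is seated in at most one port. If $o_a$ is seated in a port of $u$ of type $\tau$, put $R_a(u)=R_\tau(u)$ and $\varphi_a(u)=0$. Otherwise put $R_a(u)=0$ and $\varphi_a(u)=\varphi_{B_a}(u)$. Let

$$\Gamma_a(u)=\prod_{a'>a}\big(1+R_{a'}(u)\big).$$

Since $R_a(x)R_a(y)=0$, we have

$$\Gamma_a(x)\Gamma_a(y)=1+\sum_{a'>a}\Gamma_{a'}(x)\Gamma_{a'}(y)\big(R_{a'}(x)+R_{a'}(y)\big).\tag{8}$$

**Lemma 4.** *For every $\beta$-feasible set $S$ and every shift, the eligible links of $S$ form a plan for suitable gains. Consequently, the optimal value of Problem 2 is at most $\mathrm{OPT}^*(\beta)/(1-\varepsilon)$.*

*Proof.* Since $S$ is $c$-separated and $Q$ is large, the proxies are distinct, the types are $c/2$-separated, and C2 holds. Group the eligible links by home, and regard a group as seated in its home when that home is a port. Take $w_j=\gamma l_j^\alpha/(1+\delta)$, so that $\rho(w)<1$.

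Links in the ports of a sender $s_i$ lie within distance $2l_i$ of $r_i$. By (3) with $m=2$ and weights $\gamma l^\alpha$, they satisfy $\sum_jl_j^\alpha k(s_i,r_j)\le2^\alpha/\gamma^2$. With (P), this gives (5). Lemma 3 then yields

$$\sum_{a'>a}\varphi_{a'}(u)\le D\qquad\text{for every endpoint }u\text{ in }o_1,\dots,o_a.\tag{9}$$

We define the gains by downward induction on $a$. At the same time we prove that

$$G_a(x,y)\ge(1+\delta)^{-1}\Gamma_a(x)\Gamma_a(y)k(x,y)\tag{10}$$

for all senders $x$ and receivers $y$ in $o_1,\dots,o_a$. This is trivial for $a=N$.

Assume (10) at index $a$. For $j\in o_a$, let $g_j$ be the least gain that satisfies C3. There are at most $n$ ports, so rounding adds at most $\delta$ to the sum in C3. Hence $g_j\le(1+\delta)^3\Gamma_a(s_j)\Gamma_a(r_j)$. The weights $v_j=(1+\delta)^4\gamma_1g_jl_j^\alpha$ therefore satisfy

$$(1+\delta)v_j\le(1+\delta)^{-2}w_j\Gamma_a(s_j)\Gamma_a(r_j).$$

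After conjugation by a diagonal matrix, (7) dominates the matrix with weights $(1+\delta)v$. Thus $\rho((1+\delta)v)<1$, and the type of $B_a$ is valid by (P).

A term of (6) with $m$ links has $m+1\le2m$ factors $G_a$. For $x,y$ in $o_1,\dots,o_{a-1}$, it follows that

$$G_{a-1}(x,y)-G_a(x,y)\ge\Gamma_a(x)\Gamma_a(y)K_{(1+\delta)v}(x,y).\tag{11}$$

Suppose that $B_a$ is a port of $x=s_i$. The Schur complement criterion, applied to link $i$ and the groups $o_a,\dots,o_N$, gives $w_iG_{a-1}(s_i,r_i)<1$. All of $o_a$ lies within $2l_i$ of $r_i$, so (11) with $y=r_i$ gives $R_{(1+\delta)v}(x)\le2^{\alpha+2}\le D$.

Lemma 2 now applies to every receiver $y$ in $o_1,\dots,o_{a-1}$. Also, (P) gives

$$(1-\delta)R_v(x)\ge(1-\delta)(1+\delta)^2R_a(x)\ge R_a(x).$$

Therefore

$$G_{a-1}(x,y)-G_a(x,y)\ge\Gamma_a(x)\Gamma_a(y)k(x,y)\Big[R_a(x)+R_a(y)-C\eta\big(\varphi_a(x)+\varphi_a(y)\big)\Big].$$

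This inequality holds by symmetry if $B_a$ is a port of $y$, and trivially if it is a port of neither. Sum it over the indices $a,\dots,N$ and use (8) and (9). We obtain (10) at index $a-1$ with the factor $1-2CD\eta$, which is at least $(1+\delta)^{-1}$ for large $Q$. This completes the induction.

Finally, take an optimal time-sharing schedule. Replace each set by its $M$ plans, each with $1/(M(1-\varepsilon))$ times the duration of the set. By (G1), the result is feasible for Problem 2. ∎

### C. Step 3: Length and Feasibility of the Schedule

**Lemma 5.** *Algorithm 1 uses at most $\big(\frac{1+\varepsilon}{1-\varepsilon}+\varepsilon\big)T$ slots.*

*Proof.* By the assignment rule, it suffices to bound, for each cell $b$, the number of slots used by links whose pruned territory contains a block covering $b$.

Let $\lambda(B,\tau)$ be the total duration of the plans, in the shift of $B$, that give $B$ the type $\tau$. Then $\sum_\tau\lambda(B,\tau)=T/M$, the empty type included. In a plan, a block has at most one controller and a proxy belongs to one link. Hence

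$$\nu_{(B,\tau,e)}\le\lambda(B,\tau),\qquad\nu_{(B,\tau)}\le\lambda(B,\tau),\qquad\sum_jp_{j,b}\le\sum_{B\text{ covers }b}\lambda(B,\emptyset).$$

By Lemma 1 and the definition of a firm denial, at most $(1-\varepsilon)^{-1}\sum_jp_{j,b}+\theta T$ links still deny $b$ after pruning.

Every other link to be counted has its home or a port at a block $B$ covering $b$. Groups are seated in ports whenever possible. The number of slots used by the groups and port owners of a pair $(B,\tau)$ is thus at most the larger of the number of groups and the number of ports. By Lemma 1, this is at most $\lambda(B,\tau)+\theta T$. Adding these bounds, and using (G2) and the choice of $\theta$, proves the lemma. ∎

**Lemma 6.** *Every slot produced by Algorithm 1 is $\beta/(1+\varepsilon)$-feasible.*

*Proof.* Let $o_1,\dots,o_N$ be the groups of the slot, in the order of assignment. In this proof all territories are the pruned ones.

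**Claim.** *If $u$ is an endpoint in $o_1,\dots,o_{a-1}$, then no block of its territory covers $B_a$, unless $o_a$ is seated in a port of $u$.*

We use induction on $a$. For a group that is not seated, the claim is the assignment rule. Suppose then that $o_a$ is seated in a port of an endpoint $u_0$ in $o_i$. Let $u\ne u_0$ be an endpoint in $o_{i'}$, with $i'<a$.

Write $Z_u(L)$ for the union of the blocks of the territory of $u$ with side in $[L,\Lambda L)$. A territory is closed under taking parents, up to the home. Hence $Z_u(L)$ increases with $L$, up to the side of the home. There are three cases.

- **$i'=i$.** The blocks controlled by $u$ and by $u_0$ lie in disjoint patches of the same shift, so the claim holds.
- **$i'<i$.** If $o_i$ is seated in a port of $u$, the shifts agree, and $B_a$ lies in a patch of that port. Such a patch is excluded from the territory of $u$. Otherwise, $Z_u(L(B_i))$ misses $B_i$ by induction. Since $B_a\subset B_i$, the set $Z_u(L(B_a))$ misses $B_a$.
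- **$i'>i$.** If $o_{i'}$ is seated in a port of $u_0$, the shifts agree and $B_a\ne B_{i'}$. The block $B_a$ is controlled by $u_0$, so it is not in a patch of $B_{i'}$, and hence not in the territory of $u$. Otherwise, $Z_{u_0}(L(B_{i'}))$ misses $B_{i'}$ by induction. This set contains $B_a$, while the territory of $u$ lies inside $B_{i'}$.

This proves the claim. It implies that homes of equal side in the slot are disjoint. Lemma 3, applied to each link's own plan, now gives (9) for this slot.

Take $w_j=\gamma_2l_j^\alpha$. We prove by downward induction that $o_{a+1}\cup\dots\cup o_N$ has spectral radius below one, and that

$$G_a(x,y)\le(1+\delta)\Gamma_a(x)\Gamma_a(y)k(x,y)\tag{12}$$

for all senders $x$ and receivers $y$ in $o_1,\dots,o_a$. These points are distinct by C1, C2 and (9).

Assume both statements at index $a$. For $j\in o_a$, constraint C3 in $\pi_j$ gives $\Gamma_a(s_j)\Gamma_a(r_j)\le g_j$. The proxies and gains of $o_a$ form a subset of a valid type $\tau$. Put $v_j=(1+\delta)^2\gamma_2g_jl_j^\alpha$, so that

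$$(1+\delta)v_j=(1+\delta)^{-2}\gamma_1g_jl_j^\alpha .$$

By (P), $\rho((1+\delta)v)\le1$. After conjugation, (7) is dominated by the matrix with weights $v$. Thus $o_a\cup\dots\cup o_N$ has spectral radius below one.

If $o_a$ is seated in a port of $u$, then (P) also gives

$$(1+\delta)R_v(u)\le R_{(1+\delta)v}(u)\le R_a(u)\le3.$$

By (6) and (12), we have $G_{a-1}(x,y)-G_a(x,y)\le\Gamma_a(x)\Gamma_a(y)K_v(x,y)$. Lemma 2 then yields, in all cases,

$$G_{a-1}(x,y)-G_a(x,y)\le\Gamma_a(x)\Gamma_a(y)k(x,y)\Big[R_a(x)+R_a(y)+C\eta\big(\varphi_a(x)+\varphi_a(y)\big)\Big].$$

Summing as before gives (12) at index $a-1$, with the factor $1+2CD\eta\le1+\delta$. The whole slot therefore satisfies $\rho(\gamma_2l^\alpha)<1$, and (2) concludes the proof. ∎

### D. Main Result

By Lemmas 4 and 5, the algorithm uses at most $(1+5\varepsilon)\mathrm{OPT}^*(\beta)+2T_0$ slots. Running it with accuracy $\varepsilon/5$ and applying Lemma 6, we obtain the following.

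**Theorem 1.** *Fix $d$, $\alpha>d$, $\beta>1$ and $\varepsilon\in(0,1/2]$. There are a constant $C_0$ and a randomized algorithm with expected polynomial running time that always partitions the links into at most*

$$(1+\varepsilon)\,\mathrm{OPT}^*(\beta)+C_0$$

*sets, each of which is $\beta/(1+\varepsilon)$-feasible.*

**Remark 1.** The constants depend on $\beta$ only through $c$ and $\delta$. They can thus be chosen uniformly when $\beta$ ranges over a compact subset of $(1,\infty)$.

### E. Schedules That Meet the Exact Threshold

The lost SINR can be recovered by splitting each slot in two. We use the classical local search for a cut [18], after making the interference matrix symmetric.

**Lemma 7.** *For any $\beta'>0$, a $\beta'$-feasible set can be split in polynomial time into two $(3\beta'/2)$-feasible sets.*

*Proof.* We may assume that there are at least two links. Let $F_{ji}=l_j^\alpha k(s_i,r_j)$ for $i\ne j$, let $F_{jj}=0$, and let $\rho$ be the spectral radius of $F$. Criterion (2) says that $\rho\le1/\beta'$. It suffices to find two parts whose submatrices have spectral radius at most $0.66\rho$.

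Conjugate $F$ by a positive diagonal matrix so that its left and right Perron vectors coincide. Then $W=(F+F^{\mathsf T})/2$ has norm $\rho$. Put $\rho_1=1.1\rho$ and $z=(I-W/\rho_1)^{-1}\mathbf 1$. We have

$$z\ge\mathbf 1,\qquad\|z\|^2\le121n,\qquad Wz\le\rho_1z.$$

Start from any bipartition. As long as some $i$ satisfies $\sum_jW_{ij}z_j>0.6\rho_1z_i$, where the sum is over its own side, move it to the other side. With edge weights $z_iW_{ij}z_j$, each move increases the cut by at least $0.2\rho_1$. The total weight is at most $121\rho_1n$, so there are $O(n)$ moves.

At the end, both principal submatrices of $W$ have spectral radius at most $0.6\rho_1=0.66\rho$. The spectral radius of a nonnegative matrix is at most that of its symmetric part, as is seen by evaluating the quadratic form at a Perron vector. The same bound thus holds for $F$. ∎

Applying Theorem 1 with accuracy $\varepsilon/2$ and then Lemma 7 gives the next result.

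**Theorem 2.** *Under the assumptions of Theorem 1, one can find in expected polynomial time a partition into at most $(2+\varepsilon)\mathrm{OPT}^*(\beta)+O(1)$ sets that are $\beta$-feasible.*

In particular, the approximation ratio is bounded independently of $n$ and $\Delta$. At most thresholds, the factor two is not needed.

**Theorem 3.** *Fix $d$, $\alpha>d$, $\beta_0>1$ and $\varepsilon\in(0,1/2]$. There is an algorithm with expected polynomial running time that returns a $\beta$-feasible schedule for every $\beta\in[\beta_0,2\beta_0]$. For every network, this schedule has at most $(1+\varepsilon)\mathrm{OPT}(\beta)+O(1)$ slots, except on a fraction at most $\varepsilon$ of the range of $\log\beta$.*

*Proof.* Put $s=\varepsilon^2/8$. Apply Theorem 1 at threshold $e^s\beta$ with accuracy $s$. The resulting schedule is $\beta$-feasible and has at most $(1+s)\mathrm{OPT}(e^s\beta)+O(1)$ slots.

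The function $f(x)=\log\mathrm{OPT}(e^x)$ is nondecreasing. Since $2e^s\le9/4$, two applications of Lemma 7 show that it increases by at most $\log4$ on $[\log\beta_0,\log2\beta_0+s]$. Hence

$$\int_{\log\beta_0}^{\log2\beta_0}\big(f(x+s)-f(x)\big)\,dx\le s\log4 .$$

The integrand therefore exceeds $\varepsilon/4$ on a fraction at most $8s/\varepsilon=\varepsilon$ of the interval. Elsewhere the bound follows from $(1+s)e^{\varepsilon/4}\le1+\varepsilon$. ∎

## VI. Conclusions

We have shown that the optimal schedule length under power control can be approached within a factor $1+\varepsilon$ and a constant number of slots, for arbitrary node positions and at an arbitrarily small cost in SINR. In the same sense, time sharing has no asymptotic advantage over giving each link a single slot. At the exact threshold, the asymptotic ratio is at most $2+\varepsilon$ in all cases and $1+\varepsilon$ for most thresholds.

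The additive constant and the degree of the running time are very large, so the algorithm is not meant for direct use. We have not determined whether the ratio $1+\varepsilon$ is attainable at every exact threshold. The proof also uses unbounded power control and $\beta>1$, and it does not cover uniform power.

## Appendix A: Proof of Lemma 1

Number the links by nondecreasing length. Let $\mathcal X_v$ be the set of all counters that link $v$ can hold. We first establish three bounds:

$$\sum_{z\in X_j}\psi_{j,z}\le C'\ \text{ always},\qquad\nu_z\le2^dT,\qquad\sum_{j>v}\Pr(X_j\cap\mathcal X_v\ne\emptyset)\le C'T.\tag{13}$$

**First bound.** Fix $\pi_j$, and let $L_0$ be the side of the home of $j$. If $B$ is a port of an endpoint $u$ of $j$, a walk with one link shows that $\min\{1,\varphi_B(u)\}\le C'R_{\tau(B)}(u)$. The port covers at most $C'$ cells $b$. Each is closer to $u$ than to the other endpoint, so $\psi_{j,b}\le C\min\{1,\varphi_B(u)\}$. By C3, the cells covered by ports have total price at most $C'$. This includes the ports themselves.

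Now consider all cells with $L(b)\le l_j$ that $j$ does not deny. Those of side larger than $L_0/\Lambda$ belong to at most $M$ grids, each of which contributes a price of at most $C$. Those covered by a port were just counted. The others are covered by no block of the territory, and contribute at most $2MD$ by Lemma 3. Taking expectations,

$$\sum_{b:\,L(b)\le l_j}\psi_{j,b}(1-p_{j,b})\le C'.$$

A denied cell has $L(b)\le l_j$, and a denial that is not firm has $1-p_{j,b}>\varepsilon$. The first bound follows.

**Second bound.** In any one plan, a counter is held by at most $2^d$ links. The plans have total duration $T$.

**Third bound.** The counters in $\mathcal X_v$ concern cells of side at most $\Lambda l_v$, within distance $C\Lambda l_v$ of $s_v$. Suppose that a link $j>v$ holds one of them in a given plan. Its territory contains a block covering that cell, and its home has side at least $l_v$. Passing to an ancestor if necessary, the territory contains a block with side in $[l_v,\Lambda^2l_v)$, within distance $C\Lambda^2l_v$ of $s_v$. There are at most $C'$ such blocks, and each belongs to the territories of at most $\Lambda^{2d}+1$ links of the plan. Summing over plans proves the bound.

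**The waiving rule.** Let

$$\nu_{j,z}=\sum_{i<j}\Pr(z\in X_i),\qquad N_{j,z}=\lfloor\nu_{j,z}+\theta T\rfloor.$$

Link $j$ waives $z\in X_j$ if at least $N_{j,z}$ links $i<j$ hold $z$. Considering the last link that holds $z$ without waiving it gives property 1. It remains to find plans for which property 2 holds.

**Partial resampling.** We use the following special case of [14, Main Theorem, part (b)]. Consider independent variables with finite ranges. An *atomic event* fixes the values of some of them, and a *restriction* of it fixes a nonempty subset of these values. Suppose that we are given atomic bad events, and weights $f(Y)\in[0,1]$ on all atomic events, such that:

- the restrictions of each bad event have total weight at least one;
- any two restrictions of positive weight of one bad event share a variable;
- some numbers $\chi(Y)\ge0$, which vanish where $f$ does, satisfy $\chi(Y)\ge\Pr(Y)f(Y)\prod_{Y'}(1+\chi(Y'))$, where $Y'$ ranges over the atomic events sharing a variable with $Y$.

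While some bad event holds, resample one of its restrictions, chosen with probability proportional to $f$. Then this process ends after at most $\sum_Y\chi(Y)$ steps in expectation.

Our variables are the plans $\pi_j$ and, for each link, a dummy variable with one value. Let $t$ be a constant chosen below, and put $T_0=2t/\theta$. For a link $j$, a counter $z$ and a set $U$ of $t$ links preceding $j$, let $E(j,z,U)$ be the event that all links of $U\cup\{j\}$ hold $z$. Give it the weight

$$\frac{\psi_{j,z}}{\xi\binom{N_{j,z}}t}.$$

An atomic event that fixes exactly the dummy of $j$ and the plans of $U\cup\{j\}$ receives the total weight of the events $E(j,z,U)$ that it implies, truncated at one. All other atomic events have weight zero.

A bad event of $j$ fixes its dummy and all plans, in such a way that $j$ waives a total price of at least $\xi$. Each waived counter $z$ makes at least $\binom{N_{j,z}}t$ events $E(j,z,U)$ true, which gives the first condition. The second holds because of the dummy.

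For the third condition, let $\zeta=2^d/(2^d+\theta/2)<1$. Since $T\ge T_0$,

$$\binom{N_{j,z}}t\ge\frac{(\nu_{j,z}+\theta T/2)^t}{t!}.$$

The sum of $\Pr(E(j,z,U))$ over all $U$ is at most $\Pr(z\in X_j)\,\nu_{j,z}^t/t!$. The sum over those $U$ that contain a given link $v$ is at most $\Pr(z\in X_j)\,\nu_{j,z}^{t-1}/(t-1)!$, and it vanishes unless $z\in\mathcal X_v$.

We separate the cases $j=v$ and $j>v$ and use (13). The sum of $\Pr(Y)f(Y)$ over the atomic events involving the plan or the dummy of $v$ is then at most

$$\frac{C'}{\xi}\zeta^t+\frac{2t}{\theta T}\,\zeta^{t-1}\,\frac{C'}{\xi}\,C'T .$$

This does not depend on $T$, and it is at most $1/(4(t+2))$ for a large enough constant $t$. An event of positive weight has $t+2$ variables. Thus $\chi(Y)=2\Pr(Y)f(Y)$ satisfies the third condition, since $e^{1/2}<2$.

The expected number of steps is at most $n$. Each step takes polynomial time, because $t$ is constant and there are polynomially many counters. ∎

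## Appendix B: Proof of Lemma 2

**Growth of walk sums.** Consider first any finite $c/4$-separated set with $\rho(w)\le1$. For a cube $\Omega$ of side $\ell$, sum $|\omega|$ over the walks with $m$ links, all of length at most $\ell$, whose first receiver is in $\Omega$. Let $b_m<\infty$ be the supremum, over all $\ell$ and $\Omega$, of this sum divided by $\ell^\alpha$.

Tiling space with cubes of side $\ell$ shows that, for any point $x$ and any $q\ge1$,

$$\sum_{|x-r_{j_1}|\ge q\ell}k(x,r_{j_1})|\omega|\le Cq^{-\kappa}b_m,\tag{14}$$

where the walks again have $m$ links of length at most $\ell$.

Let $q$ be a positive integer. Each walk counted for $\Omega$ is of at least one of three kinds.

1. *All its links have length at most $\ell/q$.* Subdividing $\Omega$ into $q^d$ cubes bounds their total weight by $q^{-\kappa}b_m\ell^\alpha$.
2. *Some jump from a sender to the next receiver has length at least $q\ell$.* By (14), their total weight is at most $Cq^{-\kappa}\ell^\alpha\sum_{i=1}^{m-1}b_ib_{m-i}$.
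3. *Neither of these holds.* The walk stays within distance $Cmq\ell$ of $\Omega$ and uses a link longer than $\ell/q$. By separation, there are at most $C(mq^2)^d$ choices for this link, and $m$ for its position. Close the walk by a jump from its last sender to its first receiver, which has channel gain at least $(Cmq\ell)^{-\alpha}$. Rotating the closed walk and applying (3) bounds the total weight for each choice by $(Cmq\ell)^\alpha$.

Put $p=2d+\alpha+1$. For $q\ge2$, the first term can be absorbed into the left-hand side, and we obtain

$$b_m\le C(mq)^p+Cq^{-\kappa}\sum_{i=1}^{m-1}b_ib_{m-i}.\tag{15}$$

Let $\bar b_m$ be the supremum of $b_m$ over all such weighted sets. By (15) with $q=2$, it is bounded by the coefficients of the power series $\Phi$ defined by

$$\Phi(z)=C\sum_{m\ge1}(2m)^pz^m+C\Phi(z)^2,\qquad\Phi(0)=0.$$

This series is analytic near zero, so $\sigma=\limsup\bar b_m^{1/m}$ is finite.

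Suppose that $\sigma>1$, and take $\sigma'>\sigma$. Then $\bar b_m=O(\sigma'^m)$. Using (15) with $q=\lceil\sigma'^{\,m/(p+\kappa)}\rceil$ gives $\sigma\le\sigma'^{\,p/(p+\kappa)}$, which is false for $\sigma'$ close to $\sigma$. Hence $\sigma\le1$.

Under the hypothesis $\rho((1+\delta)w)\le1$ of the lemma, we conclude that

$$b_m\le(1+\delta)^{-m}\,\bar b_m\le C(1+\delta/2)^{-m}.\tag{16}$$

From now on $L=L(B)$ and $\ell=L/Q$. Dividing $B$ into $Q^d$ cubes gives $\sum_\omega|\omega|\le C\eta L^\alpha$. This proves that $R_w(u)\le C\eta\,\varphi_B(u)$.

**Tail of the response.** Assume that $R_{(1+\delta)w}(x)\le D$. Walks with $m$ links then contribute at most $D(1+\delta)^{-m}$ to $R_w(x)$.

For $q>0$, consider the walks whose last sender is at distance at least $q\ell$ from $x$. For $m\ge q/2$, their contribution is at most $D(1+\delta)^{-m}(2m/q)^\kappa$. For $m<q/2$, one of the $m$ jumps, counting the one from $x$, has length at least $q\ell/(2m)$. Splitting the walk there and using (14) and (16) bounds the contribution by $Cm(2m/q)^\kappa(1+\delta/2)^{-m}$. Summing over $m$, these walks contribute at most

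$$Cq^{-\kappa}.\tag{17}$$

**Comparison of $K_w$ and $R_w$.** Put $r=|x-y|$. Choose a constant $\vartheta>0$ such that both numbers $(1\pm\vartheta)^{-\alpha}$ lie in $[1-\delta,1+\delta]$. Let $F$ be the part of $R_w(x)$ due to walks whose last sender is farther than $\vartheta r$ from $x$. For the other walks, $k(s_{j_m},y)/k(x,y)$ is within $\delta$ of one. Therefore

$$\left|\frac{K_w(x,y)}{k(x,y)}-R_w(x)\right|\le\delta R_w(x)+F+F\Big(\frac r{\mathrm{dist}(y,B)}\Big)^\alpha.\tag{18}$$

Let $r^*=\max(r,\mathrm{dist}(x,B))$. We claim that $F\le C\eta(L/r^*)^\alpha$. We may assume that $F>0$, which forces $\vartheta r\le\mathrm{dist}(x,B)+\sqrt d\,L$. Put $c_1=D^{-1/\alpha}/2$, so that $\mathrm{dist}(y,B)\ge2c_1L$.

- If $\mathrm{dist}(x,B)\ge c_1L$, then $r^*\le C\,\mathrm{dist}(x,B)$. The claim follows from $F\le R_w(x)\le C\eta\,\varphi_B(x)$.
- Otherwise $\varphi_B(x)>D$, so $R_{(1+\delta)w}(x)\le D$ by hypothesis. Also $c_1L\le r=r^*\le CL$. The claim follows from (17) with $q=\vartheta c_1Q$.

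Since $r\le r^*$ and $\mathrm{dist}(y,B)\le2r^*$, the last two terms of (18) are at most $C\eta\,\varphi_B(y)$. ∎

## Appendix C: Proof of Lemma 3

Counting cubes in dyadic shells shows that disjoint cubes of side $L$, at distance at least $r$ from $u$, satisfy

$$\sum_b\varphi_b(u)\le C\big((L/r)^\kappa+(L/r)^\alpha\big).\tag{19}$$

Let $L_0$ be the side of the home of $u$. A cube of $\mathcal B$ with side larger than $L_0/\Lambda$ is disjoint from the home, so it is at distance at least $\mu L_0$ from $u$. Summing (19) over the powers of two up to $L_0$ bounds the contribution of these cubes by $C$.

Call a block *lost* if it is maximal among the blocks of the shift that have side at most $L_0/\Lambda$ and are not in the territory. Every remaining cube $b\in\mathcal B$ is contained in a finite union of lost blocks that meet it, each of side at least $L(b)$. Assign $b$ to one of them, $B$, with $\mathrm{dist}(u,B)\le\mathrm{dist}(u,b)$.

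At most $(3L(B)/L)^d$ cubes of side $L$ are assigned to $B$. Since $\alpha>d$, all the cubes assigned to $B$ contribute at most $C\varphi_B(u)$. It remains to sum $\varphi_B(u)$ over the lost blocks, which are of three kinds.

1. *Blocks of side $L_0/\Lambda$ outside the patch of $u$.* They are at distance at least $L_0/\Lambda$ from $u$, and contribute at most $C$ by (19).
2. *Blocks in a patch of a proxy $e$ that lies in a port of $u$.* Their side is at most $2l_e/Q$. By C2, for large $Q$ their distance from $u$ is at least $|u-r_e|/C$. Each has $\varphi_B(u)\le Cl_e^\alpha k(u,r_e)$, and there are $2\cdot3^d$ of them per proxy. They contribute at most $C$ by (5).
3. *Blocks removed by pruning.* They contribute at most one by (4).

None of these bounds depends on $Q$, $H$ or $J$. ∎
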